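\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{geometry}

\renewcommand{\labelenumi}{\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\rD}{{\rm D}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pmin}{p_{\rm min}}
\newcommand{\pmax}{p_{\rm max}}
\newcommand{\qmin}{q_{\rm min}}
\newcommand{\qmax}{q_{\rm max}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}

\begin{document}

\title{Chaos in the border-collision normal form:
A short proof using convex hulls and a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glendinning and Simpson gave an algorithm that tests finitely many conditions on the
two-dimensional border-collision normal form, and proved that the conditions imply a
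positive Lyapunov exponent. The difficult part of their theorem is that a certain
quadrilateral is forward invariant under an induced map, with prescribed bounds on the
time spent in each half-plane. We give a short, self-contained proof of the full theorem.
It rests on the observation that a suitable affine function, after rescaling, is monotone
along an orbit for as long as the orbit stays on one side of the switching manifold.
One convexity argument then handles both half-planes and both boundaries of the
quadrilateral. The same observation shows that two of the four geometric tests in the
algorithm are redundant.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Maps that are continuous but only piecewise-smooth describe systems that switch between
modes of operation, such as power converters and mechanical devices with friction
\cite{DiBu08,Si16}. When a fixed point of a planar map of this type meets a switching
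manifold, the leading order dynamics is generically given by the border-collision normal
form of Nusse and Yorke \cite{NuYo92}. With the bifurcation parameter scaled to $1$ this is
\begin{equation}
f(x,y) = \begin{cases}
f_L(x,y) = (\tau_L x + y + 1,\, -\delta_L x), & x \le 0, \\
f_R(x,y) = (\tau_R x + y + 1,\, -\delta_R x), & x \ge 0.
\end{cases}
\label{eq:f}
\end{equation}
We regard $f_L$ and $f_R$ as affine maps of the whole plane, write $A_L$ and $A_R$ for
their Jacobian matrices, and assume throughout that
\begin{equation}
\tau_L > 0, \qquad \tau_R \in \mathbb{R}, \qquad \delta_L > 0, \qquad \delta_R > 0.
\label{eq:params}
\end{equation}

Banerjee, Yorke and Grebogi \cite{BaYo98} observed that \eqref{eq:f} can be chaotic
throughout an open set of parameter values. Proofs of such robust chaos usually combine
an invariant region with an invariant expanding cone, an idea that goes back to Alekseev
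\cite{Al68}. This was done for the Lozi map by Misiurewicz \cite{Mi80}, and for
\eqref{eq:f} in \cite{GlSi21,Si20e}. To reach parameter values with strong rotation,
Glendinning and Simpson \cite{GS} applied the method to the map induced on the third
quadrant. Their main result \cite[Theorem 10.2]{GS} says that if a certain algorithm
succeeds, then almost every point of a quadrilateral $\Omega$ has a positive Lyapunov
exponent. The purpose of this paper is to give a simpler proof of that result, which
appears below as Theorem \ref{th:main}.

The bulk of the original proof is \cite[Proposition 4.1]{GS}, which shows that orbits
return to $\Omega$ and bounds their return times. It joins the points of two orbits to
form a polygon in each half-plane, uses that these polygons are simple and overlap their
images in a particular way, and then works out how successive preimages of the switching
manifold cut a further quadrilateral. Such preimages are studied in more detail in
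\cite{Si20e,SiGl24,Si26}, in the last two for the case that $A_R$ has complex eigenvalues.

We keep the induced map, the region and the cone of \cite{GS}, and also the idea of
building polygons from orbits \cite{GS,Si20e}. What is new is a maximum principle
(Lemma \ref{le:max}) that allows these polygons to be replaced by convex hulls. We then
have no need to identify their edges, to show that any curve is simple, or to find the
arrangement of the preimages in the right half-plane. No result of the papers cited above
is assumed.

The sections follow an orbit once around the origin. In \S\ref{sec:induced} we define the
induced map and in \S\ref{sec:preimages} we find the points from which $\Omega$ is built.
The maximum principle is proved in \S\ref{sec:max}, and in \S\ref{sec:crossing} it is used
to compare orbits as they cross a half-plane. This gives the invariance of $\Omega$ in
\S\ref{sec:region}. The cone is treated in \S\ref{sec:cone}, and in \S\ref{sec:algorithm}
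we state the algorithm and prove the theorem. Finally \S\ref{sec:conc} explains why two of
the conditions need not be tested.

\section{The induced map}
\label{sec:induced}

Let $\Sigma$ be the $y$-axis, let $\Pi_L$ and $\Pi_R$ be the closed half-planes $x \le 0$
and $x \ge 0$, and let $Q_1$ and $Q_3$ be the closed first and third quadrants. We write
$\pi_1$ and $\pi_2$ for the coordinate functions, $[X,Y]$ for the line segment from $X$
to $Y$, and $\conv$ for the convex hull. By \eqref{eq:params}, $f$ is a bijection with
\begin{equation}
f(\Pi_L) = \{ y \ge 0 \}, \qquad f(\Pi_R) = \{ y \le 0 \}, \qquad f(0,y) = (y+1,0).
\label{eq:halfPlanes}
\end{equation}
In particular $G = (0,-1)$ maps to the origin $O$. An orbit that leaves $\Pi_L$ arrives in
$Q_1$, and an orbit that leaves $\Pi_R$ arrives in $\Phi = Q_3 \setminus \Sigma$.

Let $\chi_L(Z)$ be the least $j \ge 1$ with $f^j(Z) \notin \Pi_L$, and define $\chi_R(Z)$
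in the same way from $\Pi_R$. For $Z \in Q_3$ put
\begin{equation}
p = \chi_L(Z), \qquad q = \chi_R \big( f^p(Z) \big), \qquad
F(Z) = f_R^q \big( f_L^p(Z) \big) \in \Phi,
\label{eq:F}
\end{equation}
whenever $p$ and $q$ exist. On $\Phi$ this is the first return map. Indeed, if
$f^j(Z) \in \Phi$ with $1 \le j < p$, then by \eqref{eq:halfPlanes} $f^{j-1}(Z)$ would lie on
the non-negative $y$-axis, and this maps into $x \ge 1$. As in \cite{GS}, we also use
\eqref{eq:F} for points on the negative $y$-axis.

\section{Preimages of the switching manifold}
\label{sec:preimages}

When the line $f_L^{-j}(\Sigma)$ is not vertical, write it as $y = m_j x + c_j$. Let $p^*$
be the least $j \ge 1$ with $m_j \ge 0$, or $\infty$ if there is none. The following facts
are due to Simpson \cite{Si20e}, and we include a direct proof.

\begin{lemma}
\label{le:c}
For every integer $j$ with $1 \le j \le p^*$ we have $-1 = c_1 > \cdots > c_j$ and
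\begin{equation}
\pi_1 \big( f_L^j(0,y) \big) = u_j (y - c_j), \qquad \text{where } u_j > 0.
\label{eq:u}
\end{equation}
The orbit of $(0,c_j)$ stays in $\Pi_L$ for $j$ iterations and $f^j(0,c_j) = (0,b_j)$,
where $b_1 = 0$ and $b_j > 0$ for $j \ge 2$.
\end{lemma}

\begin{proof}
Let $u_j$ be the coefficient of $y$ in $\pi_1(f_L^j(x,y))$. Since
$f_L^{j+1} = f_L^j \circ f_L$, the coefficient of $x$ is $u_{j+1}$. Thus $u_1 = 1$ and
$m_j = -u_{j+1}/u_j$. As $m_j < 0$ for $j < p^*$, this gives \eqref{eq:u}.

Clearly $c_1 = -1$. Suppose $c_1 > \cdots > c_j$. By \eqref{eq:u}, $f_L^i(0,c_j)$ lies in
$x < 0$ for $1 \le i < j$ and on $\Sigma$ for $i = j$. Hence
$b_j = -\delta_L \pi_1(f_L^{j-1}(0,c_j))$ has the stated sign. The next iterate has
$x = b_j + 1 > 0$, so if $j < p^*$ then $c_j > c_{j+1}$ by \eqref{eq:u}.
\end{proof}

\section{A maximum principle}
\label{sec:max}

The affine function
\[
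\Lambda_c(x,y) = c x + (c+1)(y-c)
\]
vanishes at $(0,c)$ and at its image $(c+1,0)$. For $c > 0$ or $c < -1$, let $\Delta_c$ be
the closed triangle formed by these two points and $O$. Then
\begin{equation}
\begin{aligned}
\Delta_c &= Q_1 \cap \{ \Lambda_c \le 0 \} &&\text{and } \Lambda_c < 0 \text{ on } Q_3,
&&\text{if } c > 0, \\
\Delta_c &= Q_3 \cap \{ \Lambda_c \le 0 \} &&\text{and } \Lambda_c < 0 \text{ on } Q_1,
&&\text{if } c < -1.
\end{aligned}
\label{eq:Delta}
\end{equation}

\begin{lemma}
\label{le:max}
Let $c > 0$ or $c < -1$, and put $\kappa = \frac{c}{c+1} > 0$. Let $\Pi$ be $\Pi_L$ or
$\Pi_R$, and let $Z_j = f^j(Z_0)$ with $Z_0,\ldots,Z_{k-1} \in \Pi$. Then the sequence
$\kappa^{-j} \Lambda_c(Z_j)$, $0 \le j \le k$, is monotone. In particular, if
$\Lambda_c \le 0$ at $Z_0$ and $Z_k$, then $\Lambda_c \le 0$ at each of $Z_0,\ldots,Z_k$.
\end{lemma}

\begin{proof}
We have $\Lambda_c(0,y) = (c+1)(y-c)$ and $\Lambda_c(f(0,y)) = c(y-c)$. So the function
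$\Lambda_c \circ f - \kappa \Lambda_c$, which is affine on $\Pi$, vanishes on $\Sigma$ and
therefore does not change sign on $\Pi$. The increments of the sequence are positive
multiples of its values at $Z_0,\ldots,Z_{k-1}$.
\end{proof}

\section{Crossing a half-plane}
\label{sec:crossing}

We need a standard fact about convex hulls. If $\mathcal{X}$ is a finite set and $H$ is a
closed half-plane, then
\begin{equation}
H \cap \conv \mathcal{X} =
\conv \big( (H \cap \mathcal{X}) \cup (\partial H \cap \conv \mathcal{X}) \big).
\label{eq:clip}
\end{equation}
To see this, note that a point of the left-hand side either lies in
$\conv(H \cap \mathcal{X})$ or lies on a segment from this set to
$\conv(\mathcal{X} \setminus H)$, and cut the segment where it meets $\partial H$.

The next result says that one orbit controls where all the others leave a half-plane.

\begin{proposition}
\label{pr:crossing}
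Suppose that either
\[
(\Pi,Q) = (\Pi_L,Q_3), \ c < -1, \ e > 0, \qquad \text{or} \qquad
(\Pi,Q) = (\Pi_R,Q_1), \ c > 0, \ e < -1.
\]
Let $E = (0,e)$ and $Z_j = f^j(0,c)$, and suppose $Z_k$ is the first $Z_j$ outside $\Pi$.
Let $W \in Q$, and suppose $W'$ is the first iterate of $W$ outside $\Pi$.
\begin{enumerate}
\item If $Z_k \in \Delta_e$ and $W \in \Delta_c$, then $W' \in \Delta_e$.
\item If $E \in [Z_{k-1},Z_k]$ and $W' \in \Delta_e$, then $W \in \Delta_c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $k \ge 2$, because $Z_1 \in Q$. Let
\[
K = \conv \{ Z_0, \ldots, Z_{k-1}, E \} \subset \Pi,
\qquad \text{so that} \qquad
f(K) = \conv \{ Z_1, \ldots, Z_k, f(E) \}.
\]
The origin lies on $[Z_0,E]$ and on $[Z_1,f(E)]$, so it belongs to both $K$ and $f(K)$.
By \eqref{eq:halfPlanes}, the points of $f(K)$ that are on $\Sigma$ or outside $\Pi$ belong
to the opposite quadrant $-Q$.

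(i) By \eqref{eq:Delta}, $\Lambda_e \le 0$ at $Z_0$ and $Z_k$. By Lemma \ref{le:max}, and
since $\Lambda_e(f(E)) = 0$, it follows that $\Lambda_e \le 0$ on $f(K)$. Hence
$f(K) \cap (-Q) \subset \Delta_e$, and in particular
$f(K) \cap \Sigma \subset [O,E] \subset K$. The generators of $f(K)$ that lie in $\Pi$ are
$Z_1,\ldots,Z_{k-1}$, which belong to $K$. So \eqref{eq:clip} gives
\[
f(K) \cap \Pi \subset K.
\]
The orbit of $W \in \Delta_c \subset K$ therefore stays in $K$ until it leaves $\Pi$, and
$W' \in f(K) \cap (-Q) \subset \Delta_e$.

(ii) Now $E \in f(K)$, so $\Delta_e \subset f(K)$. By \eqref{eq:Delta},
$\Lambda_c \le 0$ at $Z_0$, $Z_k$ and $E$, so $\Lambda_c \le 0$ on $K$ by
Lemma \ref{le:max}. Hence $K \cap Q \subset \Delta_c$, and in particular $K$ meets the
$x$-axis within $[O,Z_1] \subset f(K)$. The generators of $K$ that lie in the half-plane
$f(\Pi)$ are $Z_1,\ldots,Z_{k-1},E$, which belong to $f(K)$. So \eqref{eq:clip} gives
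\[
K \cap f(\Pi) \subset f(K).
\]
The iterates $f(W), \ldots, W'$ all lie in $f(\Pi)$, the last lies in $f(K)$, and $f$ is
injective. Working backwards from $W'$ we obtain $W \in K \cap Q \subset \Delta_c$.
\end{proof}

\section{A forward invariant region for the induced map}
\label{sec:region}

Fix integers $1 \le \pmin < \pmax \le p^*$. Let $s = c_{\pmax}$ and $t = c_{\pmin}$, so that
$s < t \le -1$, and put $S = (0,s)$ and $T = (0,t)$. The region of \cite{GS} is
\begin{equation}
\Omega = \{ Z \in \Phi \mid \Lambda_s(Z) \le 0 \le \Lambda_t(Z) \},
\label{eq:Omega}
\end{equation}
that is, $\conv \{ S, T, f(S), f(T) \}$ with $\Sigma$ removed. By Lemma \ref{le:c},
\[
A = f^{\pmin}(T) = (0,a), \qquad B = f^{\pmax}(S) = (0,b),
\]
where $b > 0$, and $a > 0$ unless $\pmin = 1$. When $\pmin = 1$ we have $t = -1$ and
$a = 0$, so $\Lambda_t = -x$ and $\Lambda_a = y$.

Suppose $F(S)$ and $F(T)$ exist, and let
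\[
q_S = \chi_R(f(B)), \quad q_T = \chi_R(f(A)), \quad
\qmin = \min(q_S,q_T), \quad \qmax = \max(q_S,q_T) + 1.
\]
Let $U$ and $V$ be the points where $\Sigma$ meets $[f^{-1}(F(S)),F(S)]$ and
$[f^{-1}(F(T)),F(T)]$, respectively. The four geometric conditions of \cite{GS} are
\begin{align}
\pi_2(U) &> s, & \Lambda_s(F(S)) &< 0, \label{eq:outer} \\
\pi_2(V) &< t, & \Lambda_t(F(T)) &> 0. \label{eq:inner}
\end{align}

\begin{proposition}
\label{pr:region}
Suppose \eqref{eq:outer} and \eqref{eq:inner} hold. Then for every $Z \in \Omega$ the
numbers $p$ and $q$ in \eqref{eq:F} exist, and
\[
\pmin \le p \le \pmax, \qquad q_S \le q \le q_T + 1, \qquad F(Z) \in \Omega.
\]
\end{proposition}

\begin{proof}
Write $V = (0,r)$, so $r < t \le -1$. Put $n = q_T + 1$ and $A_j = f^j(A)$, so that
$A_n = F(T)$ is the first iterate of $A$ outside $\Pi_R$.

\medskip\noindent
{\em Step 1: the left half-plane.}
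For $j < \pmin$ the map $f_L^j$ sends $S$, $T$, $f(S)$ and $f(T)$ into $\Pi_L$, so it sends
$Z$ into $\Pi_L$. The affine function $\pi_1 \circ f_L^{\pmax}$ is zero at $S$, equals
$b+1$ at $f(S)$, and is positive at $O$ by \eqref{eq:u}. It is therefore positive at
$Z \in \Delta_s \setminus \{ S \}$. Thus $p$ exists and $\pmin \le p \le \pmax$.

Let $W = f^p(Z) \in Q_1$. Proposition \ref{pr:crossing}(i) with $(c,e) = (s,b)$ gives
$W \in \Delta_b$. We claim that
\begin{equation}
\text{if } \pmin \ge 2, \text{ then } W \notin \Delta_a \text{ or } W \in [A,f(A)].
\label{eq:dichotomy}
\end{equation}
If $Z \notin \Delta_t$, the first alternative follows from
Proposition \ref{pr:crossing}(ii) with $(c,e) = (t,a)$. Otherwise
$Z \in [T,f(T)] \setminus \{ T \}$, so $W = f^{\pmin}(Z) \in [A,f(A)]$. Consequently
$\Lambda_a(W) \ge 0$, and this is also true when $\pmin = 1$.

\medskip\noindent
{\em Step 2: the segment $[A,f(A)]$.}
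This segment stays in $\Pi_R$ for $n-2$ iterations and then maps to $[A_{n-1},A_n]$. The
part that is still in $\Pi_R$ is $[A_{n-1},V]$. Its image is $[A_n,f(V)]$, which lies in
$x < 0$ because $r < -1$. So every point of $[A,f(A)]$ leaves $\Pi_R$ within $n$
iterations, and does so at a point of
\begin{equation}
[V,F(T)] \cup [F(T),f(V)].
\label{eq:path}
\end{equation}

\medskip\noindent
{\em Step 3: the bounds on $q$.}
For $k \ge 0$ consider the convex set
\[
P_k = \{ Y \mid f_R^j(Y) \in \Pi_R \text{ for } 0 \le j \le k \}.
\]
If $P_k$ contains a point $Y = (0,y)$ with $y \ge 0$, then it contains $O$. Indeed
$O \in [G,Y]$ and $G = f_R^{-1}(O) \in \Pi_R$, so
$f_R^j(O) \in [f_R^{j-1}(O), f_R^j(Y)] \subset \Pi_R$ by induction on $j \le k$.

Since $B \in P_{q_S}$, all three vertices $O$, $B$ and $f(B)$ of $\Delta_b$ belong to
$P_{q_S - 1}$. Hence so does $W$, and $W$ cannot leave $\Pi_R$ in fewer than $q_S$
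iterations.

Since $A \in P_{n-1}$, we have $O \in P_{n-1}$ and so $G \in P_n$. Suppose for a
contradiction that $W \in P_n$. Then $[G,W] \subset P_n$, and this segment meets the
$x$-axis at a point $X = (\xi,0)$ with $\xi > 0$. If $\xi \ge a+1$, then $P_n$ contains
$f_R^{-1}(X) = (0,\xi-1)$, and hence contains $A$, which lies between this point and $G$.
If $\xi < a+1$, then $[X,W]$ meets $[A,f(A)]$ because $\Lambda_a(W) \ge 0$. In both cases
$P_n$ meets $[A,f(A)]$, contrary to Step 2. So $q$ exists and $q_S \le q \le n$.

\medskip\noindent
{\em Step 4: the return point.}
By \eqref{eq:outer}, $F(S) \in \Delta_s$, so Proposition \ref{pr:crossing}(i) with
$(c,e) = (b,s)$ gives $F(Z) \in \Delta_s$. It remains to show that $\Lambda_t(F(Z)) > 0$.
This is clear if $\pmin = 1$, as $F(Z) \in \Phi$. Otherwise we use \eqref{eq:dichotomy}.
If $W \notin \Delta_a$, then Proposition \ref{pr:crossing}(ii) with $(c,e) = (a,r)$ shows
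that $F(Z)$ lies outside $\Delta_r$, which contains $\Delta_t$. If $W \in [A,f(A)]$, then
$F(Z)$ lies on \eqref{eq:path}, and by \eqref{eq:inner} the function $\Lambda_t$ is
positive at $V$, $F(T)$ and $f(V)$.
\end{proof}

\section{An invariant expanding cone}
\label{sec:cone}

Let $M_{p,q} = A_R^q A_L^p$ and
\[
\Gamma = \{ (p,q) \mid \pmin \le p \le \pmax, \ \qmin \le q \le \qmax \}.
\]
We describe directions in the plane by angles $\theta$ on the circle
$\mathbb{R}/\pi\mathbb{Z}$. For a closed arc $J$ of this circle, the cone $C_J$ consists of
all real multiples of the vectors $v_\theta = (\cos\theta,\sin\theta)$ with $\theta \in J$.
Let $H_{p,q}(\theta) = \| M_{p,q} v_\theta \|$, where the norm is Euclidean.

The determinant of $M_{p,q}$ is positive. So if
\begin{equation}
\det(M_{p,q}) < \tfrac{1}{4} \operatorname{trace}(M_{p,q})^2,
\label{eq:real}
\end{equation}
then its eigenvalues $\lambda_1$ and $\lambda_2$ are real and can be ordered so that
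$0 < \lambda_2/\lambda_1 < 1$. Let $\theta^s_{p,q}$ and $\theta^u_{p,q}$ be the
eigendirections for $\lambda_1$ and $\lambda_2$. These are the stable and unstable fixed
points of the action of $M_{p,q}$ on directions.

\begin{lemma}
\label{le:cone}
Let $J$ be a closed arc. Suppose that for all $(p,q) \in \Gamma$ condition \eqref{eq:real}
holds, $\theta^s_{p,q} \in J$, $\theta^u_{p,q} \notin J$, and $H_{p,q} > 1$ on $J$. Then
there exists $\sigma > 1$ such that
\[
M_{p,q} v \in C_J \quad \text{and} \quad \| M_{p,q} v \| \ge \sigma \| v \|,
\qquad \text{for all } v \in C_J \text{ and } (p,q) \in \Gamma.
\]
\end{lemma}

\begin{proof}
Let $w_1$ and $w_2$ be eigenvectors of $M_{p,q}$ for $\lambda_1$ and $\lambda_2$. Each
direction other than $\theta^u_{p,q}$ is spanned by $w_1 + \zeta w_2$ for a unique
$\zeta \in \mathbb{R}$. In this coordinate $J$ is an interval containing $0$, and $M_{p,q}$
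acts as multiplication by $\lambda_2/\lambda_1 \in (0,1)$. So $J$ maps into itself. For
$\sigma$ take the minimum of $H_{p,q}(\theta)$ over the compact set $\Gamma \times J$.
\end{proof}

\section{The algorithm and a positive Lyapunov exponent}
\label{sec:algorithm}

In our notation \cite[Algorithm 10.1]{GS} reads as follows. Conditions \eqref{eq:outer} and
\eqref{eq:inner} are understood to include the existence of $F(S)$ and $F(T)$.

\begin{algorithm}
\label{al:main}
Carry out these steps in order, stopping as soon as one of them fails.
\begin{enumerate}
\item Find the least $\pmax$ with $2 \le \pmax \le \min(p^*,15)$ for which
\eqref{eq:outer} holds.
\item Find the greatest $\pmin$ with $1 \le \pmin < \pmax$ for which \eqref{eq:inner} holds.
\item Check \eqref{eq:real} for every $(p,q) \in \Gamma$.
\item Find the smallest closed arc $J$ that contains every $\theta^s_{p,q}$ and no
$\theta^u_{p,q}$, for $(p,q) \in \Gamma$.
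\item For every $(p,q) \in \Gamma$, check that $H_{p,q}(\theta) = 1$ has exactly two
solutions, $\theta^{\rm dec}_{p,q}$ where $H_{p,q}$ is decreasing and
$\theta^{\rm inc}_{p,q}$ where it is increasing, and that $J$ is disjoint from the arc
$[\theta^{\rm dec}_{p,q}, \theta^{\rm inc}_{p,q}]$.
\end{enumerate}
If no step fails, output {\sc chaos}.
\end{algorithm}

Let $\Xi_\infty$ be the set of points of $\Omega$ whose forward orbit meets $\Sigma$. It is
contained in countably many lines, and outside it $\rD f^n$ exists for every $n$.

\begin{theorem}[Glendinning and Simpson]
\label{th:main}
Let $f$ be given by \eqref{eq:f} with \eqref{eq:params}, and suppose
Algorithm \ref{al:main} outputs {\sc chaos}. Then $F(\Omega) \subset \Omega$, and there
exists $\sigma > 1$ such that
\begin{equation}
\liminf_{n \to \infty} \frac{1}{n} \ln \| \rD f^n(Z) v \|
\ge \frac{\ln \sigma}{\pmax + \qmax} > 0,
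\label{eq:main}
\end{equation}
for all $Z \in \Omega \setminus \Xi_\infty$ and all non-zero $v \in C_J$.
\end{theorem}

\begin{proof}
By steps (i) and (ii), Proposition \ref{pr:region} applies. So the orbit of $Z$ returns to
$\Omega$ at times $0 = n_0 < n_1 < \cdots$ with gaps of at most $N = \pmax + \qmax$, and
$\rD f^{n_k}(Z)$ is a product of $k$ matrices $M_{p,q}$ with $(p,q) \in \Gamma$.

By continuity, $H_{p,q} > 1$ outside the arc in step (v). Steps (iii)--(v) thus give the
hypotheses of Lemma \ref{le:cone}, and so $\| \rD f^{n_k}(Z) v \| \ge \sigma^k \| v \|$.
Let $\beta = \min ( 1, \| A_L^{-1} \|^{-1}, \| A_R^{-1} \|^{-1} )$. If
$n_k \le n < n_{k+1}$, then $n - n_k < N$ and $k > n/N - 1$, so
\[
\| \rD f^n(Z) v \| \ge \beta^N \sigma^k \| v \| \ge \beta^N \sigma^{n/N - 1} \| v \|.
\]
This implies \eqref{eq:main}.
\end{proof}

The set $\Xi_\infty$ is excluded only so that the derivative exists. The same estimate
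holds for every $Z \in \Omega$ if $\rD f^n(Z)$ is read as the product of the matrices $A_L$
and $A_R$ prescribed by \eqref{eq:F}.

\section{Discussion}
\label{sec:conc}

We have derived the geometry behind Theorem \ref{th:main} from one monotonicity property
and convexity. The argument does not depend on the direction of the monotonicity. For this
reason the two half-planes could be treated together, and the eigenvalues of $A_L$ and
$A_R$ played no part.

Lemma \ref{le:max} also shortens the algorithm. Suppose $\Lambda_s(F(S)) < 0$. As
$\Lambda_s(B) < 0$, the lemma shows that $\Lambda_s < 0$ along the whole orbit from $B$ to
$F(S)$. Hence $\Lambda_s(U) < 0$, which is the inequality $\pi_2(U) > s$. Similarly,
suppose $\Lambda_t(F(T)) \le 0$. Then $t < -1$, since $\Lambda_{-1} > 0$ on $\Phi$, and the
lemma applied to the orbit from $A$ to $F(T)$ gives $\Lambda_t(V) \le 0$, that is,
$\pi_2(V) \ge t$. So the four conditions \eqref{eq:outer}--\eqref{eq:inner} are equivalent
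to the two conditions
\[
\Lambda_s(F(S)) < 0, \qquad \pi_2(V) < t,
\]
and each of steps (i) and (ii) can be reduced to one inequality without changing the output.

\end{document}
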